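\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\K{\mathcal{K}}
\def\A{\mathbf{A}}
\def\HH{\ddot{\mathbf{H}}}
\def\SH{\mathbf{S}\ddot{\mathbf{H}}}
\def\E{\mathbf{E}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\p{\mathbf{p}}
\def\cc{\mathbf{c}}
\def\one{\mathbf{1}}
\def\res{\operatorname{res}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theor}{Theorem}
\numberwithin{equation}{section}

\title[Elliptic Hall algebra and Cherednik algebras]{From the elliptic Hall algebra to Cherednik algebras and Macdonald polynomials: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The spherical double affine Hecke algebra $\SH_n$ of $GL(n)$ deforms the ring of diagonal invariants in $n$ pairs of variables. The elliptic Hall algebra of Burban and Schiffmann \cite{BS} deforms the same ring in infinitely many pairs of variables. Schiffmann and Vasserot \cite{SV} proved that the second deformation is the limit of the first. This note gives a short proof of their theorem.

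Let $\A$ be the Drinfeld double of the spherical elliptic Hall algebra, with formal parameters, and let $\A^+$ be its positive half. The algebra $\A$ has generators $u_\x$ indexed by the nonzero vectors of $\Z^2$. The algebra $\SH_n$ contains elements $P^n_\x$, the $SL(2,\Z)$-translates of the power sums in the Cherednik operators. The main result of \cite{SV} (Theorems 3.1 and 4.6 there) is the following.

\begin{theor}
For each $n\ge1$, the rule $u_\x\mapsto P^n_\x$ defines a surjective algebra homomorphism $\Psi_n:\A\to\SH_n$. The positive parts $\SH_n^+$ form a projective system, and the $\Psi_n$ induce an isomorphism of $\A^+$ with the stable algebra $\SH^+_\infty$.
\end{theor}

The difficulty is to verify two families of commutation relations. In \cite{SV} each takes an appendix. The first is proved by an induction on Newton's identities, and the second by an induction on $n$ followed by a comparison of coefficients. Here the first is read off from Cherednik's rotation element. The second follows by partial fractions from the identity
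$$T_1^{-1}\cdots T_{n-1}^{-1}\prod_{i<n}(1-sY_i)\,S=v^{1-n}\prod_{i>1}(1-v^2sY_i)\,S,$$
where $S$ is the symmetrizer. This identity is proved by applying the $T_i^{-1}$ one at a time. No representation of $\SH_n$ is used to construct $\Psi_n$.

The second main result of \cite{SV} (Theorem 7.1 there) also has a short proof, independent of the first.

\begin{theor}
Specialize the Eisenstein series attached to $\beta\in\N^n$ along the line $(z,q^{-1}z,\dots,q^{1-n}z)$. It vanishes if $\beta$ is not a partition. If $\beta$ is a partition, its restriction to semistable bundles of degree zero is $\omega P_{\beta'}(q,v^2)$. Skew Macdonald polynomials arise in the same way.
\end{theor}

We evaluate one character of the Hall algebra on all Eisenstein series by counting maps of vector bundles. Macdonald's tableau formula then comes directly from the coproduct. This replaces the induction and the residue identity of \cite[\S7 and Appendix D]{SV}.

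Several ingredients come from earlier work. The reduction to two families of relations, the specialization at $q=v=1$, the use of $x_n=0$, and the vanishing argument for Eisenstein series follow \cite{BS,SV}; see also the notes \cite{N}. Lemma~\ref{L:pi} is a standard consequence of Cherednik's presentation (compare \cite[\S2]{DK}). Formula \eqref{E:HL} is a form of the generating series of one-row Hall--Littlewood polynomials \cite[III.2]{Mac}. The behaviour of Cherednik operators under $x_n=0$ is the starting point of \cite{IW}. The character in Section 5 is modelled on a Whittaker coefficient.

There is another approach to $\Psi_n$, which checks the quantum toroidal relations on difference operators \cite{FFJMM,DK}. To reach $\A$ it needs Schiffmann's theorem \cite{S2} identifying the two presentations. We need neither step. For a skein-theoretic point of view, see \cite{MS}. What is new here, as far as we know, is the computation in \S3.1 and the use of Lemma~\ref{L:chi}.

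Sections 1 and 2 define the two algebras and state what we quote from \cite{BS} and \cite{Ch}. The first theorem is proved in Sections 3 and 4, and the second in Section 5. No statement proved in \cite{SV} is used.

Throughout, $\K=\C(v,q)$, $t=q/v$, $\tau=v^2$ and $[i]=(v^i-v^{-i})/(v-v^{-1})$.

\section{The elliptic Hall algebra}

\paragraph{\textbf{1.1.}} Put $\Z^{2,*}=\Z^2\setminus\{0\}$ and $\Z^{2,++}=\N^2\setminus\{0\}$. Let $\Z^{2,+}$ be the set of $(r,d)$ with $r>0$, or with $r=0$ and $d>0$. We call $r$ the rank. Write $\delta(\x)$ for the gcd of the coordinates of $\x$, and set
$$\cc_i=(v^i+v^{-i}-t^i-t^{-i})[i]/i=(q^i-1)(q^{-i}v^i-v^{-i})[i]/i.$$
The $\Z^2$-graded $\K$-algebra $\A$ has generators $t_\x$ of degree $\x\in\Z^{2,*}$ and the following relations.
\begin{enumerate}
\item[i)] If $\x,\y$ are collinear, then $[t_\x,t_\y]=0$.
\item[ii)] If $\x,\y$ are not collinear, $\delta(\x)=1$, and the triangle $0,\x,\x+\y$ has no interior lattice point, then
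$$[t_\y,t_\x]=\operatorname{sgn}(\det(\x,\y))\,\cc_{\delta(\y)}\,\frac{\theta_{\x+\y}}{v^{-1}-v}.$$
\end{enumerate}
Here $\sum_{k\ge0}\theta_{k\z}s^k=\exp\big((v^{-1}-v)\sum_{k\ge1}t_{k\z}s^k\big)$ for primitive $\z$.

The subalgebras $\A^+$ and $\A^{++}$ are generated by the $t_\x$ with $\x$ in $\Z^{2,+}$ and $\Z^{2,++}$ respectively. A \emph{convex path} $\p$ is a finite multiset in $\Z^{2,+}$, and $t_\p$ is the product of the corresponding generators in order of increasing slope. By \cite[\S\S5--6]{BS},
\begin{equation}\label{E:convex}
\text{the monomials $t_\p$ form a basis of $\A^+$.}
\end{equation}
In Sections 1--4 we only use that they span.

\medskip
\paragraph{\textbf{1.2.}} Rescale the generators by $u_\x=(q^{\delta(\x)}-1)\,t_\x/\cc_{\delta(\x)}$.

\begin{lem}\label{L:rel}
The algebra $\A$ is defined by the $SL(2,\Z)$-translates of the following relations, where $k,l\in\Z\setminus\{0\}$ in the first two:
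\begin{align}
[u_{(k,0)},u_{(l,0)}]&=0,\label{E:R0}\\
[u_{(l,0)},u_{(0,1)}]&=\operatorname{sgn}(l)\,(1-q^{|l|})\,u_{(l,1)},\label{E:R1}\\
\sum_{l\ge1}[u_{(1,0)},u_{(-1,l)}]s^l&=\frac{1-q}{(1-\tau^{-1})(1-\tau/q)}\,\big(\Theta(s)-1\big).\label{E:R2}
\end{align}
Here $\Theta(s)=\exp\big(\sum_{k\ge1}(1-\tau^{-k})(1-\tau^kq^{-k})\,u_{(0,k)}s^k/k\big)$.
\end{lem}

\begin{proof}
These are the rescaled forms of i), and of ii) for the pairs $((0,1),(l,0))$ and $((1,0),(-1,l))$. Let $(\x,\y)$ be any pair as in ii). Pick's formula gives $|\det(\x,\y)|=\delta(\y)+\delta(\x+\y)-1$. Both $\delta(\y)$ and $\delta(\x+\y)$ divide the determinant, and their sum exceeds its absolute value. So one of them equals $|\det(\x,\y)|$ and the other is $1$.

If $\delta(\y)=|\det(\x,\y)|$, the pair is a translate of $((0,1),(l,0))$. Otherwise $\y$ is primitive. Exchanging $\x$ and $\y$ then gives the same relation, so we may assume $\det(\x,\y)=l>0$. The pair is then a translate of $((1,0),(-1,l))$.
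\end{proof}

\begin{lem}[\cite{BS}]\label{L:gen}
The elements $u_{(1,k)}$, $k\in\Z$, and $u_{(0,l)}$, $l\ge1$, generate $\A^+$.
\end{lem}

\begin{proof}
Let $\z=k\z_0$ have rank $r\ge2$, with $\z_0$ primitive and $k\ge1$. The solutions of $\det(\x,\z_0)=1$ form a coset of $\Z\z_0$, so one of them has rank in $[1,r/k]$. This rank is not $r$, since otherwise $r$ would divide the determinant. The triangle $0,\x,\z$ lies between two adjacent lattice lines, so $\theta_\z$ is a multiple of $[t_{\z-\x},t_\x]$. Hence $t_\z$ is a polynomial in generators of smaller positive rank.
\end{proof}

\section{Double affine Hecke algebras}

\paragraph{\textbf{2.1.}} The $\K$-algebra $\HH_n$ is generated by $T_1,\dots,T_{n-1}$, commuting invertible elements $X_1,\dots,X_n$, and commuting invertible elements $Y_1,\dots,Y_n$. The $T_i$ satisfy the braid relations, $T_i$ commutes with $X_j$ and $Y_j$ for $j\ne i,i+1$, and
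\begin{gather*}
(T_i-v)(T_i+v^{-1})=0,\qquad T_iX_iT_i=X_{i+1},\qquad T_i^{-1}Y_iT_i^{-1}=Y_{i+1},\\
X_1Y_2=Y_2T_1^2X_1,\qquad Y_1X_1\cdots X_n=qX_1\cdots X_nY_1.
\end{gather*}
It is graded by $\deg T_i=0$, $\deg X_i=(1,0)$, $\deg Y_i=(0,1)$. Let $S$ be the idempotent proportional to $\sum_{w\in\mathfrak S_n}v^{l(w)}T_w$, so that $T_iS=ST_i=vS$. Put $\SH_n=S\HH_nS$. We abbreviate
$$X=X_1,\quad Y=Y_1,\quad C=T_1\cdots T_{n-1},\quad D=T_1^{-1}\cdots T_{n-1}^{-1},\quad \pi=C^{-1}Y,$$
and $p_l^X=\sum_iX_i^l$, $p_l^Y=\sum_iY_i^l$ for $l\in\Z$. Thus $X_n=D^{-1}XC$ and $Y_n=C^{-1}YD=\pi D$.

We use four standard facts, see \cite[\S1.4 and \S3.2]{Ch}.
\begin{enumerate}
\item[(C1)] If $f$ is a polynomial in the $X_j$, or in the $Y_j$, then so is $T_if-s_i(f)T_i$, with no denominators in $v$. A Laurent polynomial of either kind that is fixed by the transposition $s_i$ commutes with $T_i$.
\item[(C2)] The monomials $X^aT_wY^b$, with $a,b\in\Z^n$ and $w\in\mathfrak S_n$, form a basis of $\HH_n$. Their span over $\C[v^{\pm1},q^{\pm1}]$ is a subring. Here $X^a=\prod X_i^{a_i}$ and $Y^b=\prod Y_i^{b_i}$.
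\item[(C3)] There are automorphisms fixing the $T_i$ and given by
$$\rho_1:(X,Y)\mapsto(XY,Y),\qquad \rho_2:(X,Y)\mapsto(X,YX).$$
On $\SH_n$ they define an action $\rho$ of $SL(2,\Z)$, in which they correspond to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The automorphism $\rho(g)$ acts on degrees by $g$.
\item[(C4)] One has $Y_1\cdots Y_n=\pi^n$. The algebra $\HH_n$ acts faithfully on $\K[x_1^{\pm1},\dots,x_n^{\pm1}]$, with $X_i$ acting by $x_i$ and
$$T_i=vs_i+\frac{(v-v^{-1})x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad (\pi f)(x)=f(qx_n,x_1,\dots,x_{n-1}).$$
The idempotent $S$ projects onto the symmetric Laurent polynomials.
\end{enumerate}

\begin{lem}\label{L:pi}
For all $l\in\Z$,
\begin{gather}
[p_l^X,Y]=(q^{-l}-1)\,YX^l,\label{E:pY}\\
YXY^{-1}=q\,CX_nC^{-1},\qquad XYX^{-1}=q^{-1}DY_nD^{-1}.\label{E:conj}
\end{gather}
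\end{lem}

\begin{proof}
We have $T_1^{-1}Y_1X_2=Y_2T_1^2X_1T_1=X_1T_1^{-1}Y_1$, so $\pi X_2=X_1\pi$. The braid relations give $\pi T_{i+1}=T_i\pi$ for $i\le n-2$. Hence $\pi X_{i+1}=X_i\pi$ for all $i<n$. The last defining relation now gives $\pi X=qX_n\pi$.

Thus $\pi^{-1}p_l^X\pi=p_l^X+(q^{-l}-1)X^l$. This is \eqref{E:pY}, since $C$ commutes with $p_l^X$. The formulas \eqref{E:conj} are rewritings of $\pi X=qX_n\pi=qD^{-1}XY$.
\end{proof}

\paragraph{\textbf{2.2.}} For $l\ge1$ and $g\in SL(2,\Z)$, put $P_{g(0,l)}=\rho(g)(p_l^YS)$. This is well defined because $\rho_1$ fixes $p_l^Y$. We write $P^n_\x$ when $n$ varies. Set $c=(1-\tau^{-n})/(1-\tau^{-1})$.

\begin{lem}\label{L:P}
For $l\ge1$ and $k\in\Z$,
\begin{gather*}
P_{(-l,0)}=p_{-l}^XS,\qquad P_{(l,0)}=q^lp_l^XS,\qquad P_{(0,-l)}=q^lp_{-l}^YS,\\
P_{(k,1)}=c\,SYX^kS,\qquad P_{(-1,k)}=c\,SY^kX^{-1}S.
\end{gather*}
\end{lem}

\begin{proof}
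The automorphism $\rho_1\rho_2^{-1}$ sends $Y$ to $X^{-1}$, hence each $Y_i$ to $X_i^{-1}$. This gives the first formula.

Let $w_0$ be the longest permutation. The element $C^{-1}T_{w_0}$ is a word in $T_1,\dots,T_{n-2}$, and $T_iT_{w_0}=T_{w_0}T_{n-i}$. By \eqref{E:conj}, $\rho_1^{-1}\rho_2$ sends $Y$ to $YXY^{-1}=qT_{w_0}X_nT_{w_0}^{-1}$. So it sends $Y_i$ to $qT_{w_0}X_{n+1-i}T_{w_0}^{-1}$, which gives the second formula. Applying $(\rho_1\rho_2^{-1})^{-1}$ to the second formula gives the third.

Finally $SY_{i+1}S=\tau^{-1}SY_iS$, so $P_{(0,1)}=cSYS$. Apply $\rho_2^k$ and $\rho_1^{-k}\cdot\rho_1\rho_2^{-1}$ to get the last two formulas.
\end{proof}

\paragraph{\textbf{2.3.}} The series
$$H(s)=\prod_{i=1}^n\frac{1-\tau sY_i}{1-sY_i}=\exp\Big(\sum_{k\ge1}(1-\tau^k)\,p_k^Y\frac{s^k}{k}\Big)$$
commutes with all $T_i$ and $Y_i$. The next lemma is the key to the proof.

\begin{lem}\label{L:key}
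We have
\begin{align}
D\,\frac1{1-sY_n}\,S&=v^{1-n}H(s)\,\frac1{1-\tau sY}\,S,\label{E:key}\\
(1-\tau^{-n})\,S\,\frac1{1-\tau sY}\,S&=\big(H(s)^{-1}-\tau^{-n}\big)S.\label{E:HL}
\end{align}
\end{lem}

\begin{proof}
Since $T_i^{-1}Y_i=Y_{i+1}T_i$, we have
$$T_i^{-1}(1-sY_i)S=v^{-1}(1-\tau sY_{i+1})S.$$
Apply $T_{n-1}^{-1},\dots,T_1^{-1}$ in turn to $\prod_{i<n}(1-sY_i)S$. At each step $T_i^{-1}$ changes the factor $1-sY_i$ and commutes with the others. The result is $v^{1-n}\prod_{i>1}(1-\tau sY_i)S$. Dividing by the symmetric element $\prod_i(1-sY_i)$ gives \eqref{E:key}.

Since $YD=CY_n$, we have $S(1-\tau^{1-n}sY)D=v^{1-n}S(1-sY_n)$. So multiplying \eqref{E:key} on the left by $S(1-\tau^{1-n}sY)$ gives
$$S=H(s)\,S\,\frac{1-\tau^{1-n}sY}{1-\tau sY}\,S=H(s)\,S\Big(\tau^{-n}+\frac{1-\tau^{-n}}{1-\tau sY}\Big)S.\qedhere$$
\end{proof}

\section{The projection map}

\begin{theo}\label{T:proj}
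For each $n\ge1$ there is a surjective graded algebra homomorphism $\Psi_n:\A\to\SH_n$ with $\Psi_n(u_\x)=P^n_\x$ for all $\x\in\Z^{2,*}$.
\end{theo}

In the original generators, $\Psi_n(t_\x/[\delta])=\delta^{-1}(q^{-\delta}v^{\delta}-v^{-\delta})P^n_\x$ with $\delta=\delta(\x)$. This is the normalization of \cite{SV}.

\medskip
\paragraph{\textbf{3.1. The relations.}} Since $\rho(g)P_\x=P_{g\x}$, it suffices to check \eqref{E:R0}--\eqref{E:R2}. By Lemma~\ref{L:P}, the first is clear and the second is \eqref{E:pY} multiplied by $S$ on both sides.

For the third, \eqref{E:pY} gives $[qp_1^X,Y]=(1-q)YX$. By the Leibniz rule,
$$[P_{(1,0)},P_{(-1,l)}]=c\,S\,[qp_1^X,Y^l]\,X^{-1}S=(1-q)\,c\sum_{a=1}^lS\,Y^a\,(XYX^{-1})^{l-a}S.$$
Now use \eqref{E:conj}, then \eqref{E:key}, partial fractions, and \eqref{E:HL}:
\begin{align*}
\sum_{l\ge1}[P_{(1,0)},P_{(-1,l)}]s^l
&=(1-q)\,c\;S\,\frac{sY}{1-sY}\,D\,\frac1{1-sY_n/q}\,v^{n-1}S\\
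&=(1-q)\,c\;H(s/q)\;S\,\frac{sY}{(1-sY)(1-\tau sY/q)}\,S\\
&=\frac{(1-q)\,c}{1-\tau/q}\;H(s/q)\;S\Big(\frac1{1-sY}-\frac1{1-\tau sY/q}\Big)S\\
&=\frac{1-q}{(1-\tau^{-1})(1-\tau/q)}\Big(\frac{H(s/q)}{H(s/\tau)}-1\Big)S.
\end{align*}
The coefficient of $p_k^Ys^k/k$ in the logarithm of $H(s/q)/H(s/\tau)$ is
$$(1-\tau^k)(q^{-k}-\tau^{-k})=(1-\tau^{-k})(1-\tau^kq^{-k}).$$
This proves \eqref{E:R2}, so $\Psi_n$ exists.

\medskip
\paragraph{\textbf{3.2. Surjectivity.}} For each finite multiset $\p$ in $\Z^{2,*}$, fix an ordering of its elements, and let $P_\p$ be the corresponding product of the $P_\x$.

\begin{prop}\label{P:spec}
The elements $P_\p$, where $\p$ has at most $n$ elements, are linearly independent. The $P_\x$ generate $\SH_n$.
\end{prop}

\begin{proof}
Let $R$ be the local ring of $\C[v,q]$ at $v=q=1$. The $R$-span of the basis (C2) is a ring. It contains $S$ and is stable under $\rho_1^{\pm1}$ and $\rho_2^{\pm1}$. Modulo the maximal ideal it becomes $\C[x_i^{\pm1},y_i^{\pm1}]\rtimes\mathfrak S_n$, and $\rho_1,\rho_2$ become the substitutions $x_i\mapsto x_iy_i$ and $y_i\mapsto y_ix_i$. So $P_{(r,d)}$ reduces to $\sum_ix_i^ry_i^d$ times the symmetrizer.

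A product of $k\le n$ such power sums is a positive multiple of the orbit sum with the same $k$ nonzero exponent vectors, plus orbit sums with fewer nonzero exponent vectors. Hence these products form a basis of the invariant Laurent polynomials. Those with exponents in $\N^2$ form a basis of the invariant polynomials. Elements of a free $R$-module with independent reductions have an invertible maximal minor, and the first claim follows.

Let $B$ be the $R$-span of the $X^aT_wY^b$ with $a,b\in\N^n$. By (C1), the span of the $T_wY^b$ is a ring, and it contains $\pi$. By (C1) and the proof of Lemma~\ref{L:pi}, the $T_i$ and $\pi$ can be moved to the right of polynomials in the $X_j$. So $B$ is the $R$-algebra generated by $X$, $Y$ and the $T_i$. In particular $\rho_1$ and $\rho_2$ map $B$ into itself. The Euclidean algorithm then shows that $P_\x\in SBS$ for all $\x\in\Z^{2,++}$, starting from $P_{(l,0)}$ and $P_{(0,l)}$.

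Each graded piece of $SBS$ is a finitely generated $R$-module, and $SBS$ reduces to the invariant polynomials. By Nakayama's lemma, the $P_\x$ with $\x\in\Z^{2,++}$ generate $SBS$ over $R$.

By (C2), any element of $\SH_n$ lies in $(X_1\cdots X_n)^{-k}\,(\K\cdot SBS)\,(Y_1\cdots Y_n)^{-k}$ for some $k\ge0$. By Lemma~\ref{L:P}, $(X_1\cdots X_n)^{-1}S$ and $(Y_1\cdots Y_n)^{-1}S$ are polynomials in the $P_{(-l,0)}$ and in the $P_{(0,-l)}$ respectively. This proves the second claim, and with it Theorem~\ref{T:proj}.
\end{proof}

\section{The stable limit}

\paragraph{\textbf{4.1.}} Let $\SH_n^+=\Psi_n(\A^+)$ and $\SH_n^{++}=\Psi_n(\A^{++})$. These are the subalgebras generated by the $P^n_\x$ with $\x$ in $\Z^{2,+}$ and $\Z^{2,++}$.

\begin{prop}\label{P:trans}
For $n\ge2$ there is an algebra homomorphism $\SH_n^+\to\SH_{n-1}^+$ sending $P^n_\x$ to $P^{n-1}_\x$ for all $\x\in\Z^{2,+}$.
\end{prop}

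\begin{proof}
We must show that if $a\in\A^+$ has degree $(r,d)$ and $\Psi_n(a)=0$, then $\Psi_{n-1}(a)=0$.

In the representation (C4), the operators $T_i^{\pm1}$ and $\pi^{\pm1}$ preserve polynomials. Let $\res$ be the substitution $x_n=0$ on polynomials. It intertwines the $T_i$ with $i\le n-2$, and (C4) gives
$$\res\,T_{n-1}\pi=v\,\res\,s_{n-1}\pi=v\,\pi\,\res.$$
Hence $\res Y_i=vY_i\res$ for $i<n$. The product of all the $Y_i$ multiplies every variable by $q$, so $\res Y_n=v^{1-n}\res$. By Lemma~\ref{L:P}, on symmetric polynomials we get
$$\res P^n_{(0,k)}=\big(v^kP^{n-1}_{(0,k)}+\text{constant}\big)\res\quad(k\ne0),\qquad \res P^n_{(1,0)}=P^{n-1}_{(1,0)}\res.$$
For $k\ne0$, the element $u_{(1,k)}$ is a multiple of $[u_{(0,k)},u_{(1,0)}]$. So $\res P^n_{(1,k)}=v^kP^{n-1}_{(1,k)}\res$ for all $k$. Writing $a$ in the generators of Lemma~\ref{L:gen}, we obtain
$$0=\res\Psi_n(a)=\Big(\sum_{e\le d}h_e\Big)\res.$$
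Here the sum is finite, $h_e\in\SH_{n-1}$ has degree $(r,e)$, and $h_d=v^d\Psi_{n-1}(a)$.

Thus $\sum_eh_e$ kills all symmetric polynomials in $n-1$ variables. Put $m=X_1\cdots X_{n-1}$, so that $h_em=q^emh_e$. Then $\sum_eq^{ke}h_e$ kills them for every $k\ge0$, and therefore so does each $h_e$. Using $m$ again, $h_e$ kills all symmetric Laurent polynomials. Since $h_e=h_eS$ and the representation is faithful, $h_e=0$.
\end{proof}

\paragraph{\textbf{4.2.}} As in \cite{SV}, let $\SH^+_\infty$ and $\SH^{++}_\infty$ be the subalgebras of $\varprojlim\SH_n^+$ generated by the sequences $(P^n_\x)_n$, with $\x$ in $\Z^{2,+}$ and $\Z^{2,++}$ respectively.

\begin{theo}\label{T:lim}
The maps $\Psi_n$ induce isomorphisms $\A^+\simeq\SH^+_\infty$ and $\A^{++}\simeq\SH^{++}_\infty$.
\end{theo}

\begin{proof}
Both maps are onto by definition. By \eqref{E:convex}, a nonzero $a\in\A^+$ is a nontrivial combination of finitely many $t_\p$. If $n$ is at least the length of each of these paths, then $\Psi_n(a)\ne0$ by Proposition~\ref{P:spec}.
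\end{proof}

\section{Eisenstein series and Macdonald polynomials}

\paragraph{\textbf{5.1.}} Let $\mathcal X$ be an elliptic curve over $\mathbb F_\ell$ with Frobenius eigenvalue $\sigma$, and specialize $v=\ell^{-1/2}$, $t=\sigma v$. The zeta function of $\mathcal X$ is
$$\zeta(z)=\frac{(1-q^{-1}z)(1-q\tau^{-1}z)}{(1-z)(1-\tau^{-1}z)}.$$
Put $\langle F,G\rangle=\operatorname{rk}F\deg G-\deg F\operatorname{rk}G$. For functions $f,g$ on isomorphism classes of coherent sheaves, each supported in one rank and degree, the Hall product and Green's coproduct are
\begin{gather*}
(fg)(F)=\sum_{G\subset F}v^{-\langle F/G,G\rangle}f(F/G)\,g(G),\\
\Delta f(F,G)=\frac{v^{\langle F,G\rangle}}{|\mathrm{Ext}^1(F,G)|}\sum_{\xi\in\mathrm{Ext}^1(F,G)}f(M_\xi),
\end{gather*}
where $M_\xi$ is the extension defined by $\xi$. Green's pairing is $(f,g)=\sum_Ff(F)g(F)/|\mathrm{Aut}F|$. Let $\one_\x$ and $\one^{ss}_\x$ be the characteristic functions of all sheaves, and of the semistable sheaves, of rank and degree $\x$. We quote the following from \cite{BS}; see also \cite{S1} for the completion.
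\begin{enumerate}
\item[(H1)] $\Delta$ is multiplicative, and $(fg,h)=(f\otimes g,\Delta h)$.
\item[(H2)] The algebra $\A^+$ specializes to the Hall subalgebra generated by the $\one^{ss}_\x$, through $\sum_k\one^{ss}_{k\z}s^k=\exp(\sum_kt_{k\z}s^k/[k])$ for primitive $\z$. The $t_\p$ are pairwise orthogonal and have nonzero norms. Each $\one_\x$ is a possibly infinite combination of them.
\item[(H3)] In the basis $t_\p$, the coefficients of the product, the coproduct, the pairing and the $\one_\x$ are rational functions of $v,t$ which do not depend on $\mathcal X$.
\end{enumerate}
So all these objects make sense over $\K$. The points $(v,t)$ coming from curves are Zariski dense, so identities between them may be checked on curves.

Let $\mathcal C_0$ be the abelian category of semistable bundles of degree zero, and let $f^{(0)}$ be the restriction of $f$ to $\mathcal C_0$. The $t_{(k,0)}$ generate a copy of the ring $\Lambda$ of symmetric functions, in which $\one^{ss}_{(k,0)}$ is the complete symmetric function $h_k$. If $f$ is a combination of the $t_\p$, then $f^{(0)}\in\Lambda$. Since $\mathcal C_0$ is closed under extensions, restriction intertwines $\Delta$ with the usual coproduct $h_k\mapsto\sum_ih_i\otimes h_{k-i}$ of $\Lambda$.

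For $r\ge0$, and for $\alpha\le\beta$ (coordinatewise) in $\N^n$, put
$$\E_r(z)=\sum_d\one_{(r,d)}v^{(r-1)d}z^d,\qquad \E_{\beta/\alpha}=\E_{\beta_1-\alpha_1}(\tau^{\alpha_1}z_1)\cdots\E_{\beta_n-\alpha_n}(\tau^{\alpha_n}z_n).$$
These series are expanded in the region $|z_1|\ll\dots\ll|z_n|$. The Eisenstein series of the introduction is $\E_{\beta/0}$. Let $\omega$ be the involution of $\Lambda$ exchanging $h_k$ and $e_k$.

\begin{theo}\label{T:Eis}
The coefficient of each $t_\p$ in $\E_{\beta/\alpha}$ is a rational function of $z_1,\dots,z_n$, regular on the line $z_i=q^{1-i}z$, $z\ne0$. Let $\alpha$ be a partition. On this line, $\E_{\beta/\alpha}=0$ if $\beta$ is not a partition, and
$$\E_{\beta/\alpha}^{(0)}=\omega P_{\beta'/\alpha'}(q,\tau)$$
if $\beta$ is a partition.
\end{theo}

\paragraph{\textbf{5.2.}} The definition of $\Delta$ gives $\Delta\E_r(z)=\sum_{k=0}^r\E_k(z)\otimes\E_{r-k}(\tau^kz)$. By (H1),
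\begin{equation}\label{E:cop}
\Delta\E_{\beta/\alpha}=\sum_{\alpha\le\gamma\le\beta}\E_{\gamma/\alpha}\otimes\E_{\beta/\gamma}.
\end{equation}
We also need the classical Hecke relation (compare \cite{Kap}).

\begin{lem}\label{L:Hecke}
$\E_0(w)\E_r(z)=\prod_{i=0}^{r-1}\zeta(\tau^{-i}w/z)\;\E_r(z)\E_0(w)$.
\end{lem}

\begin{proof}
Evaluate at $F=V\oplus M$ of rank $r$ and degree $d$, with $V$ a bundle and $M$ torsion. Put $u=w/z$. After removing the factor $v^{(r-1)d}z^d$, the products $\E_0\E_r$ and $\E_r\E_0$ take the values
$$\sum_{G\subset F,\ \operatorname{rk}G=r}u^{\deg F/G}\qquad\text{and}\qquad\sum_{M'\subset M}(\ell^ru)^{\deg M'}.$$
To give $G$ is to give $V'\subset V$ of rank $r$, a subsheaf $M'\subset M$, and one of the $\ell^{r\deg M/M'}$ maps $V'\to M/M'$. The count of sublattices \cite[V.4]{Mac}, applied at each point of $\mathcal X$, gives $\sum_{V'}u^{\deg V/V'}=\prod_{i<r}\zeta(\ell^iu)$. Finally $M$ is self-dual, so it has as many subsheaves as quotients of each degree.
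\end{proof}

The iterated extensions of $\mathcal O_{\mathcal X}$ form a Serre subcategory of $\mathcal C_0$. By Atiyah's classification \cite[\S1]{BS}, it is equivalent to the category of finite $\mathbb F_\ell[[\varpi]]$-modules. Its Hall algebra is a polynomial ring on the restrictions of the $h_k$ \cite[III.3--4]{Mac}. Hence the Hall algebra of $\mathcal C_0$ has a character $\chi$ with
$$\chi(h_1)=1,\qquad\chi(h_k)=0\quad(k\ge2).$$
On $\Lambda$ it is given by $\chi(f)=(\omega f)(1,0,0,\dots)$. For any function $f$, put $\chi(f)=\chi(f^{(0)})$.

\begin{lem}\label{L:chi}
For $r\ge1$ and any function $g$ of fixed rank and degree, $\chi(\E_r(z)\,g)$ equals $\chi(g)$ if $r=1$, and $0$ if $r\ge2$.
\end{lem}

\begin{proof}
Let $m$ be the rank of $\E_r(z)g$. The category $\mathcal C_0$ has finitely many bundles of rank $m$, and each has finitely many subsheaves of given rank and degree. So we may assume that $g$ is the characteristic function $\one_G$ of a bundle $G$.

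For any bundle $G$ of rank less than $m$, let $i_G(F)$ and $j_G(F)$ count the injective maps and all maps $G\to F$, where $F\in\mathcal C_0$ has rank $m$. Then $(\E_r(z)\one_G)^{(0)}$ is a multiple of $i_G$. If $G\in\mathcal C_0$, it equals $h_r\one_G$ and the lemma holds. It remains to prove that
$$\chi(i_G)=0\quad\text{unless $G\in\mathcal C_0$ and $\operatorname{rk}G=m-1$.}$$
We know this for $G\in\mathcal C_0$. For $G\notin\mathcal C_0$ we use induction on the rank.

Sorting maps by their image gives $j_G=\sum_Ii_I$, where $I$ runs over the quotient bundles of $G$ and only finitely many terms are nonzero. Every proper quotient bundle has rank at most $m-2$, so $\chi(i_G)=\chi(j_G)$ by induction.

Split $G=G_{<0}\oplus G_0\oplus G_{>0}$ according to Harder--Narasimhan slopes. We have $\mathrm{Hom}(G_{>0},F)=0$, and $\mathrm{Ext}^1(G_{<0},F)=0$ by Serre duality. Riemann--Roch gives $j_G=\ell^{-m\deg G_{<0}}j_{G_0}$. Since $\operatorname{rk}G_0<\operatorname{rk}G\le m-1$, the induction hypothesis applies to every quotient bundle of $G_0$. Hence $\chi(j_{G_0})=0$.
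\end{proof}

\paragraph{\textbf{5.3. Proof of Theorem \ref{T:Eis}.}} Set $\psi_{\beta/\alpha}=0$ unless $\beta-\alpha\in\{0,1\}^n$, and in that case set
$$\psi_{\beta/\alpha}=\prod_{\substack{i<j\\ \beta_i=\alpha_i,\ \beta_j=\alpha_j+1}}\zeta(\tau^{\alpha_i-\alpha_j}z_i/z_j).$$
Use Lemma~\ref{L:Hecke} to move all factors $\E_0$ of $\E_{\beta/\alpha}$ to the right. There they do not affect values on vector bundles. Lemma~\ref{L:chi} then gives
\begin{equation}\label{E:chi}
\chi(\E_{\beta/\alpha})=\psi_{\beta/\alpha}.
\end{equation}

From now on the parameters are formal. Every $\psi_{\beta/\alpha}$ is then regular on the line $z_i=q^{1-i}z$. Suppose that $\alpha$ is a partition, that $\beta$ is not, and that $\beta-\alpha\in\{0,1\}^n$. Then $\beta_i=\alpha_i=\alpha_{i+1}=\beta_{i+1}-1$ for some $i$, which contributes the factor $\zeta(q)=0$. Therefore, for a chain $\alpha=\gamma^0\le\dots\le\gamma^N=\beta$ starting at a partition,
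\begin{equation}\label{E:chain}
\prod_k\psi_{\gamma^k/\gamma^{k-1}}\ \text{ vanishes on the line unless every $\gamma^k$ is a partition.}
\end{equation}

Let $a_1,\dots,a_N\in\A^+$ be homogeneous of rank at most one. By (H1) and \eqref{E:cop},
$$(a_1\cdots a_N,\E_{\beta/\alpha})=\sum_{\text{chains}}\ \prod_k\,(a_k,\E_{\gamma^k/\gamma^{k-1}}).$$
Only steps of rank at most one contribute. By Lemma~\ref{L:Hecke}, such an $\E_{\gamma^k/\gamma^{k-1}}$ is $\psi_{\gamma^k/\gamma^{k-1}}$ times a product $\E_1\E_0\cdots\E_0$ or $\E_0\cdots\E_0$. The pairing of $a_k$ with this product is a Laurent polynomial in the $z_i$, because the torsion subsheaves of a given sheaf have bounded degree. By Lemma~\ref{L:gen} and (H2), the coefficient of any $t_\p$ in $\E_{\beta/\alpha}$ is a finite linear combination of the pairings $(a_1\cdots a_N,\E_{\beta/\alpha})$. This proves rationality and regularity, and \eqref{E:chain} gives the vanishing.

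Finally, restrict the $N$-fold coproduct to $\mathcal C_0$ and apply $\chi$ to each factor. By \eqref{E:cop} and \eqref{E:chi},
$$\big(\omega\E^{(0)}_{\beta/\alpha}\big)(x_1,\dots,x_N)=\sum_{\text{chains}}\ \prod_{k=1}^N\psi_{\gamma^k/\gamma^{k-1}}\;x_k^{|\gamma^k|-|\gamma^{k-1}|}.$$
On the line, \eqref{E:chain} leaves only the chains of partitions whose steps $\lambda/\mu$ are vertical strips. Their conjugates are the tableaux of shape $\beta'/\alpha'$. The weight of a step is
$$\prod_{\substack{i<j\\ \lambda_i=\mu_i,\ \lambda_j=\mu_j+1}}\frac{(1-\tau^{\mu_i-\mu_j}q^{j-i-1})(1-\tau^{\mu_i-\mu_j-1}q^{j-i+1})}{(1-\tau^{\mu_i-\mu_j}q^{j-i})(1-\tau^{\mu_i-\mu_j-1}q^{j-i})},$$
which is Macdonald's branching coefficient for the horizontal strip $\lambda'/\mu'$ with parameters $(q,\tau)$ \cite[VI.6]{Mac}. The sum is therefore the tableau formula \cite[VI, (7.13$'$)]{Mac} for $P_{\beta'/\alpha'}(x_1,\dots,x_N;q,\tau)$. As $N$ is arbitrary, the theorem follows. \qed

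\end{document}
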